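# The exact strength of colimit preservation by definable full embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagaria and Brooke-Taylor proved that $C^{(n)}$-extendible cardinals make $\Sigma_n$-definable full embeddings preserve sufficiently directed colimits, and that preservation for $\Pi_{n+1}$ embeddings yields $C^{(n)}$-extendible cardinals. They asked for the gap to be closed. We improve both bounds until they meet. For $n\ge1$, preservation for $\Sigma_{n+1}$ embeddings, preservation for $\Pi_n$ classes of graphs, and the existence of a proper class of $C^{(n)}$-extendible cardinals are equivalent. We also determine exactly which shapes of colimits are preserved at each of these levels. At the bottom level we prove the converse of Rosický's theorem on colimits of models of infinitary theories.

## 1. Introduction

We work in ZFC, and $n$ is a natural number of the metatheory. A signature $\sigma$ is a set of relation and operation symbols, possibly of infinite arity. $\mathbf{Str}\,\sigma$ is the category of $\sigma$-structures and homomorphisms. $\mathbf{Gra}$ is the category of graphs, that is, sets with one binary relation. Classes of structures are regarded as full subcategories.

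A class is $\Sigma_m(X)$ if it has the form $\{A\in\mathbf{Str}\,\sigma:\varphi(A,p)\}$, where $\varphi$ is $\Sigma_m$ and $\sigma,p\in X$. If $X$ is omitted, arbitrary parameters are allowed. The same conventions apply to $\Pi_m$.

$C^{(n)}$ is the class of $\lambda$ with $V_\lambda\prec_{\Sigma_n}V$. A cardinal $\kappa$ is *$C^{(n)}$-extendible* if for each $\lambda>\kappa$ there is an elementary $j:V_\lambda\to V_\mu$ with critical point $\kappa$ and $\lambda<j(\kappa)\in C^{(n)}$. For $n=1$ this is equivalent to extendibility [Ba]. For uncountable $\delta\le\kappa$, the cardinal $\kappa$ is *$\delta$-strongly compact* if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter. We use two abbreviations.

- $\mathrm{LC}_0$: for every uncountable $\delta$ there is a $\delta$-strongly compact cardinal.
- $\mathrm{LC}_n$, for $n\ge1$: there is a proper class of $C^{(n)}$-extendible cardinals.

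### Previous results

Richter [Ri] proved that the inclusion of a first-order axiomatizable class into $\mathbf{Str}\,\sigma$ preserves existing directed colimits. Rosický [Ro] extended this to $L_{\delta\delta}$-theories and $\kappa$-directed colimits, for $\kappa$ a $\delta$-strongly compact cardinal.

Rosický, Trnková and Adámek [RTA] proved from Vopěnka's principle that every full embedding into an accessible category preserves $\kappa$-directed colimits for some $\kappa$. This conclusion is equivalent to Vopěnka's principle [AR, 6.9 and 6.12].

The best level-by-level bounds I know are those of Bagaria and Brooke-Taylor [BBT, Theorems 18, 19, 20 and 23]. The table compares them with the results proved here. Each row concerns the statement that every full embedding of the given kind preserves $\kappa$-directed colimits for some $\kappa$.

| Complexity | Sufficient by [BBT] | Necessary by [BBT] | Equivalent (this paper) |
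|---|---|---|---|
| $\Delta_1$ inclusions | $\mathrm{LC}_0$ | no bound | $\mathrm{LC}_0$ |
| $\Sigma_1$ | $\mathrm{LC}_1$ | no bound | $\mathrm{LC}_0$ |
| $\Pi_1$ | $\mathrm{LC}_2$ | no bound | $\mathrm{LC}_1$ |
| $\Delta_2$ or $\Sigma_2$ | $\mathrm{LC}_2$ | an $\omega_1$-strongly compact cardinal | $\mathrm{LC}_1$ |
| $\Pi_n$ or $\Sigma_{n+1}$, $n\ge2$ | $\mathrm{LC}_{n+1}$ | $\mathrm{LC}_{n-1}$ | $\mathrm{LC}_n$ |

The problem of closing the gap is posed after Theorem 20 of [BBT]. A different problem from that paper, comparing two definitions of $C^{(n)}$-extendibility, was solved by Tsaprounis [Ts]. We use his theorem.

### New results

Let $J$ be a small category. Call $\mathcal A\subseteq\mathbf{Str}\,\sigma$ *$J$-concrete* if its inclusion into $\mathbf{Str}\,\sigma$ preserves all colimits of shape $J$ that exist in $\mathcal A$.

Suppose $F:\mathcal B\to\mathcal K$ is a full embedding, where $\mathcal K$ is any full subcategory of $\mathbf{Str}\,\sigma$. If the image of $F$ is $J$-concrete, then $F$ preserves colimits of shape $J$. Indeed, $F$ is an equivalence onto its image, and a colimit cocone of $\mathbf{Str}\,\sigma$ that lies in $\mathcal K$ is a colimit there. If $F$ and $\mathcal B$ are $\Sigma_m$-definable, so is the image. Every accessible category is equivalent to such a $\mathcal K$ [AR, 5.35].

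The category $J$ is *$\kappa$-filtered* if each subcategory with fewer than $\kappa$ arrows has a cocone in $J$. Call $J$ *absolute* if its identity functor has a cocone. For a poset, these conditions mean being $\kappa$-directed and having a greatest element, respectively.

**Theorem A.** *For each $n\ge0$ the following are equivalent.*

1. *$\mathrm{LC}_n$.*
2. *Every full embedding with $\Sigma_{n+1}$ image into a full subcategory of some $\mathbf{Str}\,\sigma$ preserves $\kappa$-directed colimits for some regular $\kappa$.*
3. *This holds for inclusions into $\mathbf{Gra}$ of isomorphism-closed classes that are $\Pi_n$ (if $n\ge1$) or axiomatized by an $L_{\infty\omega}$-sentence (if $n=0$).*
4. *Every $\Sigma_{n+1}$ reflective full subcategory of $\mathbf{Gra}$ is locally presentable.*

*For $n\ge1$ they are also equivalent to each of the following.*

5. *Every isomorphism-closed $\Pi_n$ class of graphs is $J$-concrete for at least one nonempty, non-absolute $J$.*
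6. *Every $\Sigma_{n+1}$ class of abelian groups closed under isomorphisms, subgroups and products is closed under $\kappa$-directed colimits for some regular $\kappa$.*

For $n\ge1$ this rests on a classification of all preserved shapes, which a single class of graphs detects.

**Theorem B.** *Let $n\ge1$ and let $\alpha$ be an ordinal. There are isomorphism-closed classes of graphs $\mathcal U_{n,\alpha}$ and $\mathcal R_{n,\alpha}$, respectively $\Pi_n$ and $\Sigma_{n+1}$ in the parameter $\alpha$, with $\mathcal R_{n,\alpha}$ reflective, such that for every nonempty small category $J$ the following are equivalent.*

1. *$J$ is absolute, or $J$ is $\kappa$-filtered for some $C^{(n)}$-extendible $\kappa>\alpha$.*
2. *Every $\Sigma_{n+1}(V_{\alpha+\omega})$ class of structures is $J$-concrete.*
3. *$\mathcal U_{n,\alpha}$ is $J$-concrete.*
4. *$\mathcal R_{n,\alpha}$ is $J$-concrete.*

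The bottom level is governed by ultrafilters. A *tail* of a poset $I$ is a set $\{x\in I:x\ge i\}$.

**Theorem C.** *For each uncountable cardinal $\delta$ there is an $L_{\delta\omega}$-theory $T_\delta$ such that, for every directed poset $I$, the following are equivalent.*

1. *Some $\delta$-complete ultrafilter on $I$ contains all tails.*
2. *$\mathbf{Mod}\,T$ is $I$-concrete for every $L_{\delta\delta}$-theory $T$ in a signature with arities below $\delta$.*
3. *$\mathbf{Mod}\,T_\delta$ is $I$-concrete.*

*If $\delta=\mu^+$, then $T_\delta$ can be taken to be one sentence about graphs, and the conditions are also equivalent to each of the following.*

4. *Every $\Sigma_1(V_\delta)$ class is $I$-concrete.*
5. *A certain reflective $\Sigma_1(V_\delta)$ class of graphs $\mathcal R_{0,\mu}$, independent of $I$, is $I$-concrete.*

*A cardinal $\kappa\ge\delta$ is $\delta$-strongly compact if and only if these conditions hold for all $\kappa$-directed $I$.*

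The implications from (1) in Theorem C are essentially those of [Ro] and [BBT]. The new part is the converse for axiomatizable classes. Related equivalences for powerful images of accessible functors appear in [BTR], [BU] and [BL].

## 2. Set-theoretic preliminaries

Let $n\ge1$. The class $C^{(n)}$ is closed, unbounded and $\Pi_n$-definable [Ba]. Hence $V_\lambda$ computes it correctly whenever $\lambda\in C^{(n)}$. The statement $x=V_\lambda$ is $\Pi_1$. Satisfaction of first-order and $L_{\infty\omega}$-formulas in set structures is $\Delta_1$. We also use Kunen's theorem that every elementary $V_{\nu+2}\to V_{\nu+2}$ is the identity [Ka, §23].

An *$n$-embedding* is an elementary $j:V_\lambda\to V_\mu$ with $\lambda,\mu\in C^{(n)}$. It maps $C^{(n)}\cap\lambda$ into $C^{(n)}$.

**Fact 1** (Tsaprounis [Ts]). *If $\kappa$ is $C^{(n)}$-extendible and $\kappa<\lambda\in C^{(n)}$, there is an $n$-embedding $j$ with domain $V_\lambda$, critical point $\kappa$, and $j(\kappa)>\lambda$.*

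We need the converse without the requirement $j(\kappa)>\lambda$. The argument is standard; compare [Ka, 23.15] and the introduction of [GH].

**Lemma 2.** *Suppose $\kappa$ is the critical point of $n$-embeddings with arbitrarily large domains. Then $\kappa$ is $C^{(n)}$-extendible.*

*Proof.* Fix $\eta\in C^{(n)}$ above $\kappa$. Call $\beta$ a *target* if some $n$-embedding $e$ with domain $V_\eta$ and critical point $\kappa$ has $e(\kappa)=\beta$. Choose a limit ordinal $\gamma>\eta$ such that every target below $\gamma$ has a witness in $V_\gamma$.

Take an $n$-embedding $j:V_\lambda\to V_\mu$ with critical point $\kappa$ and $\lambda>\gamma$. Put $\kappa_0=\kappa$, and put $\kappa_{i+1}=j(\kappa_i)$ as long as $\kappa_i<\gamma$. If this continued forever, $j$ would fix $\nu=\sup_i\kappa_i\le\gamma$, and $j\restriction V_{\nu+2}$ would contradict Kunen's theorem. So $\kappa_m<\gamma\le\kappa_{m+1}$ for some $m$.

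The map $j\restriction V_\eta$ shows that $\kappa_1$ is a target. Suppose $1\le i\le m$ and $\kappa_i$ is a target. It has a witness $e\in V_\gamma$. Then $j(e)$ is an $n$-embedding with domain $V_{j(\eta)}$ and critical point $\kappa_1$, and it sends $\kappa_1$ to $\kappa_{i+1}$. So $j(e)\circ(j\restriction V_\eta)$ shows that $\kappa_{i+1}$ is a target. By induction, there is an $n$-embedding $e:V_\eta\to V_\zeta$ with critical point $\kappa$ and $e(\kappa)=\kappa_{m+1}>\eta$.

For each $\xi<\kappa$, the model $V_\zeta$ sees a member of $C^{(n)}$ between $\xi$ and $e(\kappa)$, namely $\eta$. By elementarity there is one between $\xi$ and $\kappa$. Hence $\kappa\in C^{(n)}$, and so $e(\kappa)\in C^{(n)}$. Since $\eta$ was arbitrary, restrictions of these embeddings witness $C^{(n)}$-extendibility. ∎

## 3. Preservation of colimits

Let $j:W\to W'$ be elementary, where either $W=V_\lambda$ and $W'=V_\mu$ for limit ordinals $\lambda,\mu$, or $W=V$ and $W'$ is an inner model. Let $\sigma\in W$ be a signature. Assume that for each arity $r$ of $\sigma$, the map $j$ fixes all ordinals $\le r$, and $X^r\subseteq W'$ for every $X\in W'$.

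We regard a $j(\sigma)$-structure of $W'$ as a $\sigma$-structure by interpreting each symbol $s$ as $j(s)$. Then $j\restriction A:A\to j(A)$ is a homomorphism for every $\sigma$-structure $A\in W$. If the rank of $\sigma$ is below the critical point, this convention changes nothing.

**Lemma 3.** *Let $\mathcal A\subseteq\mathbf{Str}\,\sigma$. Let $D:J\to\mathcal A$ have colimit $c=(c_i:D_i\to A)$ in $\mathcal A$, with $J,D,A,c\in W$. Suppose that:*

- *(a) the functor $j\restriction J:J\to j(J)$ has a cocone $(u_i:j(i)\to k)$;*
- *(b) the structures $j(A)$ and $B=j(D)_k$ belong to $\mathcal A$.*

*Then $c$ is a colimit in $\mathbf{Str}\,\sigma$.*

The factorization $(*)$ below comes from [Ri] and [BBT]. We gain a quantifier because the universal property of $c$ is used only in $V$. Neither $W$ nor $W'$ has to recognize $c$ as a colimit.

*Proof.* The homomorphisms $v_i=j(D)(u_i)\circ(j\restriction D_i)$ form a cocone from $D$ to $B$. Since $B\in\mathcal A$, there is $g:A\to B$ with $gc_i=v_i$ for all $i$. Put $q=j(c)_k:B\to j(A)$. For $x\in D_i$,
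$$qgc_i(x)=j(c)_{j(i)}(j(x))=j(c_i(x)).$$
Since $j(A)\in\mathcal A$, uniqueness in the universal property gives
$$qg=j\restriction A.\tag{$*$}$$

We derive two properties of $c$.

(i) *Let $r$ be $1$ or an arity of $\sigma$. Every $a\in A^r$ equals $c_i\circ x$ for some $i$ and some $x\in D_i^r$. If $a\in R^A$ for a relation symbol $R$, we can choose $x\in R^{D_i}$.*

Indeed, $g\circ a\in B^r$ belongs to $W'$, and it lies in $R^B$ if $a\in R^A$. By $(*)$ we have $q\circ g\circ a=j\circ a=j(a)$. So the assertion holds in $W'$ for $j(a)$, $j(D)$ and $j(c)$, with witness $k$. Elementarity gives (i).

(ii) *If $c_i(x)=c_{i'}(x')$, there are arrows $f:i\to l$ and $f':i'\to l$ with $Df(x)=Df'(x')$.*

Indeed, applying $g$ gives $j(D)(u_i)(j(x))=j(D)(u_{i'})(j(x'))$. Elementarity gives (ii).

Now let $(b_i:D_i\to C)$ be any cocone in $\mathbf{Str}\,\sigma$. By (i) and (ii), there is a unique function $b:A\to C$ with $bc_i=b_i$ for all $i$. By (i), it preserves all operations and relations. ∎

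**Proof of Theorem B, (1)⇒(2).** If $J$ is absolute, apply Lemma 3 with $j$ the identity of $V$.

Otherwise $J$ is $\kappa$-filtered for a $C^{(n)}$-extendible $\kappa>\alpha$. Write
$$\mathcal A=\{A\in\mathbf{Str}\,\sigma:\exists w\,\psi(A,w,p)\},$$
where $\psi$ is $\Pi_n$ and $\sigma,p\in V_{\alpha+\omega}\subseteq V_\kappa$. Let $D:J\to\mathcal A$ have colimit $(A,c)$ in $\mathcal A$.

Choose $\lambda\in C^{(n)}$ greater than $\kappa$ and the number of arrows of $J$, such that $V_\lambda$ contains $J,D,A,c$ and witnesses $w$ for $A$ and for every $D_i$. Take $j:V_\lambda\to V_\mu$ from Fact 1. It fixes $V_\kappa$ pointwise.

By elementarity, $j(J)$ is $j(\kappa)$-filtered in $V_\mu$, and hence in $V$. The pointwise image of $J$ is a subcategory of $j(J)$ with fewer than $j(\kappa)$ arrows. It therefore has a cocone, which gives (a).

Also by elementarity, $V_\mu$ satisfies $\exists w\,\psi(X,w,p)$ for $X=j(A)$ and for every object $X$ of the diagram $j(D)$. Since $\mu\in C^{(n)}$, these statements are true in $V$. This gives (b), and Lemma 3 applies. ∎

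## 4. From preservation to cocones

We first code structures as graphs. Such codings are classical [PT]. We give one explicitly in order to control its complexity.

**Lemma 4.** *Let $\tau$ be a finite relational signature with positive finite arities. There is a full embedding $E:\mathbf{Str}\,\tau\to\mathbf{Gra}$ whose values have no loops. The graphs isomorphic to values of $E$ are the models of a first-order sentence. Fixed first-order formulas define, in each such graph $Y$, a $\tau$-structure $X_Y$ with $EX_Y\cong Y$.*

*Proof.* Use the *colours* $*$, $R$ and $(R,l)$, where $R\in\tau$ and $l$ is below the arity of $R$. Identify them with distinct members of $\{1,\dots,t\}$, where $t\ge2$ is even.

The graph $EX$ has *frame* vertices $p_0,\dots,p_t$, with edges
$$p_0\to p_1\to\dots\to p_t\to p_0\qquad\text{and}\qquad p_1\to p_0.$$
Its other vertices are:

- each $x\in X$, with colour $*$;
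- for each $R\in\tau$ and $\bar x\in R^X$, a vertex $(R,\bar x)$ of colour $R$ and vertices $(R,\bar x,l)$ of colour $(R,l)$.

All unions here are disjoint. Add the edges $(R,\bar x)\to(R,\bar x,l)\to x_l$. For each vertex $v$ of colour $c$, add $p_0\to v$ and $p_c\to v$. A homomorphism acts coordinatewise and fixes the frame. This defines a faithful functor.

Let $h:EX\to EX'$ be a homomorphism. All directed cycles of $EX'$ lie in the frame, and there are just two, of lengths $2$ and $t+1$. A closed walk of the odd length $t+1$ must therefore traverse the long cycle once. So $h$ rotates the frame, and the edge $p_1\to p_0$ forces the rotation to be trivial.

The common out-neighbours of $p_0$ and $p_c$ are exactly the vertices of colour $c$. Hence $h$ preserves colours and restricts to a map $f:X\to X'$. If $h(R,\bar x)=(R,\bar y)$, the edges force $h(R,\bar x,l)=(R,\bar y,l)$ and $f(x_l)=y_l$. Thus $f$ is a homomorphism and $h=Ef$.

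The same argument shows that the frame vertices and colours are first-order definable, and hence so is $X$. The required sentence says that:

- there is a frame, every other vertex has exactly one colour, and only the listed kinds of edges occur;
- each vertex of colour $R$ has exactly one out-neighbour of each colour $(R,l)$;
- each vertex of colour $(R,l)$ has exactly one coloured in-neighbour and exactly one out-neighbour;
- distinct vertices of colour $R$ determine distinct tuples. ∎

Let $1$ denote the terminal structure, a single point at which all relations hold. For a class $\mathcal S$ of structures, define
$$\mathcal S^+=\mathcal S\cup\{X:X\cong1\},\qquad
\mathcal S^\downarrow=\{X:X\text{ has a homomorphism to a member of }\mathcal S\}\cup\{X:X\cong1\}.$$
Adjoining the terminal object is a device from [AR, 6.12].

The class $\mathcal S^\downarrow$ is reflective. If $X\notin\mathcal S^\downarrow$, every homomorphism from $X$ to a member of $\mathcal S^\downarrow$ has terminal codomain, so $X\to1$ is a reflection.

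For $\mathcal T\subseteq\mathbf{Str}\,\tau$, let $\widehat{\mathcal T}$ be the class of graphs isomorphic to $EX$ for some $X\in\mathcal T$.

**Lemma 5.** *Let $J$ be nonempty.*

- *(a) Suppose $\mathcal S^+$ or $\mathcal S^\downarrow$ is $J$-concrete. Suppose $D:J\to\mathcal S$ has a cocone to a structure that receives no homomorphism from $1$. Then $D$ has a cocone with vertex in $\mathcal S$.*
- *(b) Suppose $\widehat{\mathcal T}^+$ or $\widehat{\mathcal T}^\downarrow$ is $J$-concrete. Then $J$ is connected, and every $D:J\to\mathcal T$ has a cocone with vertex in $\mathcal T$.*

*Proof.* (a) Otherwise every cocone over $D$ in either class has terminal vertex. Then $1$ is the colimit of $D$ in that class. By concreteness it is the colimit among all structures. So it maps to the vertex of the given cocone, a contradiction.

(b) Every graph in $\widehat{\mathcal T}^\downarrow$ that has a loop is terminal. Hence the constant $J$-diagram with value $1$ has colimit $1$ in either class. Its colimit in $\mathbf{Gra}$ has one vertex for each component of $J$, so $J$ is connected.

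The diagram $ED$ has a cocone to the loop-free graph $E1$. By (a), it has a cocone with vertex in $\widehat{\mathcal T}$. Since $E$ is full and faithful, $D$ has a cocone with vertex in $\mathcal T$. ∎

## 5. Completion of the proof of Theorem B

Fix $n\ge1$ and $\alpha$. We attach a representable presheaf to a rank-initial segment of the universe. A cocone over the resulting Yoneda diagram will supply both an elementary embedding and a cocone as in Lemma 3(a). The use of the structures $V_\lambda$ follows Magidor's compactness characterization of extendibility [Ma] and Boney's extension to $C^{(n)}$-extendibility [Bo].

Fix a recursive enumeration $(\varphi_m)_{m<\omega}$ of the $\in$-formulas with one free variable. Let $K$ be a small category with an object $k$, and let $M$ be a transitive set with $\omega\cup\{\alpha,K\}\subseteq M$. The universe of $N(M,K,k)$ consists of $M$ together with a new point $\hat u=\langle M,u\rangle$ for each arrow $u$ of $K$ with codomain $k$. Its relations are:

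- a unary predicate $\mathrm{Set}$ for $M$, and the membership relation $\varepsilon$ on $M$;
- three unary predicates for the singletons $\{0\}$, $\{\alpha\}$ and $\{K\}$;
- the successor relation on $\omega$, and the relation $z=\langle x,y\rangle$ on $M$;
- $\mathrm{Sat}(m,x)$, which holds when $m<\omega$, $x\in M$ and $(M,\in)\models\varphi_m(x)$;
- $\mathrm{Dom}(\hat u,i)$, which holds when $i$ is the domain of $u$;
- $\mathrm{Act}(\hat u,f,\hat v)$, which holds when $v=u\circ f$ in $K$.

Let $\tau$ be this finite signature. The object $k$ is not named. Let $\mathcal T=\mathcal T_{n,\alpha}$ be the class of structures isomorphic to some $N(V_\lambda,K,k)$ with $\lambda\in C^{(n)}$. Define
$$\mathcal U_{n,\alpha}=\widehat{\mathcal T}^+,\qquad \mathcal R_{n,\alpha}=\widehat{\mathcal T}^\downarrow.$$

**Lemma 6.** *The classes $\mathcal T$, $\widehat{\mathcal T}$ and $\mathcal U_{n,\alpha}$ are $\Pi_n$ in $\alpha$, and $\mathcal R_{n,\alpha}$ is $\Sigma_{n+1}$ in $\alpha$.*

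*Proof.* We claim that $X\in\mathcal T$ if and only if $\varepsilon^X$ is a well-founded extensional relation on $\mathrm{Set}^X$ and the following holds. Whenever $M$ is transitive, $\pi:(M,\in)\cong(\mathrm{Set}^X,\varepsilon^X)$ and $\lambda=M\cap\mathrm{Ord}$:

1. $M=V_\lambda$ and $\alpha<\lambda\in C^{(n)}$;
2. there are a category $K\in M$, an object $k$ of $K$, and $e\in X$ such that
$$\pi\cup\{(\hat u,y):u\text{ is an arrow into }k\text{ and }\mathrm{Act}^X(e,\pi(u),y)\}$$
is an isomorphism $N(M,K,k)\to X$.

Sufficiency follows from the existence of the Mostowski collapse. Necessity follows from its uniqueness, taking $e$ to be the image of $\widehat{\mathrm{id}_k}$.

Well-foundedness is $\Pi_1$, the hypothesis on $M,\pi,\lambda$ is $\Delta_0$, clause 1 is $\Pi_n$, and clause 2 is $\Delta_1$. So $\mathcal T$ is $\Pi_n$.

A graph $Y$ lies in $\widehat{\mathcal T}$ exactly when it satisfies the sentence of Lemma 4 and $X_Y\in\mathcal T$. The operation $Y\mapsto X_Y$ is $\Delta_1$, so $\widehat{\mathcal T}$ and $\widehat{\mathcal T}^+$ are $\Pi_n$. The definition of $\widehat{\mathcal T}^\downarrow$ adds one block of existential quantifiers. ∎

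**Proposition 7.** *Let $J$ be nonempty, connected and not absolute. Suppose every diagram $J\to\mathcal T$ has a cocone with vertex in $\mathcal T$. Then $J$ is $\kappa$-filtered for some $C^{(n)}$-extendible $\kappa>\alpha$.*

*Proof.* Take any $\lambda\in C^{(n)}$ with $\alpha,J\in V_\lambda$, and put $D_i=N(V_\lambda,J,i)$. For $f:i\to i'$, let $Df$ be the identity on $V_\lambda$ and send $\hat u$ to $\widehat{f\circ u}$. These maps are homomorphisms, and they define a diagram $D:J\to\mathcal T$. By hypothesis there is a cocone
$$h_i:D_i\to N(V_\mu,K,k),\qquad\mu\in C^{(n)}.$$

*Step 1: an elementary embedding.* Since $J$ is connected, all the $h_i$ restrict to the same map $j:V_\lambda\to V_\mu$. This map fixes every natural number and preserves ordered pairs. Since it preserves $\mathrm{Sat}$, it preserves every formula with one free variable. Coding tuples by iterated pairs shows that it preserves all formulas. Thus $j$ is an $n$-embedding. The singleton predicates give $j(\alpha)=\alpha$ and $j(J)=K$.

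*Step 2: a cocone in $j(J)$.* Preservation of $\mathrm{Dom}$ gives $h_i(\widehat{\mathrm{id}_i})=\hat u_i$ for some arrow $u_i:j(i)\to k$. Let $f:i\to i'$. The equation $h_{i'}\circ Df=h_i$ gives $h_{i'}(\hat f)=\hat u_i$. The relation $\mathrm{Act}(\widehat{\mathrm{id}_{i'}},f,\hat f)$ holds in $D_{i'}$, and applying $h_{i'}$ to it gives
$$u_i=u_{i'}\circ j(f).$$
So $(u_i)$ is a cocone over $j\restriction J:J\to j(J)$.

*Step 3: the critical point.* Suppose $j$ fixed every ordinal $\le\operatorname{rank}(J)$. By induction on rank it would fix every set of rank $\le\operatorname{rank}(J)$, and $(u_i)$ would show that $J$ is absolute. Hence $j$ has a critical point $\kappa\le\operatorname{rank}(J)$. Since $j(\alpha)=\alpha$, Kunen's theorem shows that $j\restriction V_{\alpha+2}$ is the identity. So $\kappa>\alpha$.

*Step 4: filteredness.* Let $J_0\subseteq J$ be a subcategory with fewer than $\kappa$ arrows. Then $j(J_0)$ is the pointwise image of $J_0$. By Step 2 it has a cocone in $j(J)$, and this cocone belongs to $V_\mu$. By elementarity, $J_0$ has a cocone in $J$. So $J$ is $\kappa$-filtered.

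This works for all sufficiently large $\lambda\in C^{(n)}$, and the critical points obtained are bounded by $\operatorname{rank}(J)$. One value $\kappa$ therefore occurs for unboundedly many $\lambda$. It is $C^{(n)}$-extendible by Lemma 2. ∎

We proved (1)⇒(2) of Theorem B in Section 3. By Lemma 6, (2) implies (3) and (4). By Lemma 5(b) and Proposition 7, each of (3) and (4) implies (1). This proves Theorem B. ∎

## 6. Proof of Theorem C

**(1) implies (2) and (4).** Let $U$ be an ultrafilter as in (1), let $j:V\to M$ be its ultrapower embedding, and put $k=[\mathrm{id}]_U$. Then $j$ fixes $V_\delta$ pointwise, and $M$ is closed under sequences of length less than $\delta$. Since $U$ contains the tails, $j(i)\le k$ for every $i\in I$. This is hypothesis (a) of Lemma 3.

It remains to check (b) for a diagram $D$ with colimit $A$ in the class concerned. For $\mathbf{Mod}\,T$, we have $j(A)\cong A^I/U$ and $j(D)_k\cong\prod_iD_i/U$ as $\sigma$-structures. Both satisfy $T$, by Łoś's theorem for $L_{\delta\delta}$ and $\delta$-complete ultrafilters. For a $\Sigma_1(V_\delta)$ class, $j(A)$ and $j(D)_k$ satisfy the defining formula in $M$, and hence in $V$.

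**The theory $T_\delta$.** If $\delta=\mu^+$, put $\Gamma=\{\mu\}$. Otherwise let $\Gamma$ be the set of infinite cardinals below $\delta$. Put $\rho=\sup\Gamma$.

The signature has constants $c_\xi$ for $\xi<\rho$, unary predicates $P$ and $F_\nu$ for $\nu\in\Gamma$, a binary predicate $B$, a ternary predicate $\mathrm{Ev}$, and a six-place predicate $Z$. Let $\mathcal S$ be the class of models of the following axioms.

- (T1) For each $\nu\in\Gamma$: $\ \forall f,x\,\bigl(F_\nu(f)\wedge P(x)\to\bigvee_{\xi<\nu}\mathrm{Ev}(f,x,c_\xi)\bigr)$.
- (T2) $\forall\bar f,\bar v\,\bigl(Z(f_1,v_1,f_2,v_2,f_3,v_3)\to\neg\exists x\bigwedge_{l=1}^3\mathrm{Ev}(f_l,x,v_l)\bigr)$.
- (T3) $\exists x\,\bigl(P(x)\wedge\forall f,v\,(B(f,v)\to\mathrm{Ev}(f,x,v))\bigr)$.

Let $T_\delta$ consist of all disjunctions of one of these axioms with a sentence of the first-order theory of $1$. Then $\mathbf{Mod}\,T_\delta=\mathcal S^+$. Since $T_\delta$ is an $L_{\delta\omega}$-theory, (2) implies (3).

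**(3) implies (1).** Let $\chi_l$ be the characteristic function of the tail at $l\in I$. For $i\in I$, let $D_i$ have universe $I\sqcup\rho^I\sqcup\rho$, with the following interpretations.

- $c_\xi=\xi$, $P=I$ and $F_\nu=\nu^I$.
- $\mathrm{Ev}=\{(f,x,f(x)):f\in\rho^I,\ x\in I\}$.
- $Z$ consists of the tuples $(f_1,\xi_1,f_2,\xi_2,f_3,\xi_3)$ with $f_l\in\rho^I$, $\xi_l<\rho$ and $\bigcap_lf_l^{-1}(\xi_l)=\varnothing$.
- $B=\{(\chi_l,1):l\le i\}$.

Each $D_i$ lies in $\mathcal S$, with $x=i$ witnessing (T3). The identity maps $D_i\to D_{i'}$, for $i\le i'$, form a diagram. Taking the union of the relations $B$ gives a cocone whose vertex satisfies (T2), and therefore receives no homomorphism from the terminal structure.

By Lemma 5(a), the diagram has a cocone with vertex $N\in\mathcal S$. Since $I$ is directed, all its components are the same function $h$. Let $x^*$ witness (T3) in $N$, and put
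$$U=\{f^{-1}(\xi):f\in\rho^I,\ \xi<\rho,\ N\models\mathrm{Ev}(h(f),x^*,c_\xi)\}.$$
By (T2), any three members of $U$, not necessarily distinct, have nonempty intersection. By (T1), every partition of $I$ into fewer than $\delta$ pieces has a piece in $U$. By (T3), $U$ contains every tail.

It follows that $U$ contains exactly one of each pair of complementary sets. If $Y,Y'\in U$ and $Y\cap Y'\subseteq Y''\subseteq I$, then $I\setminus Y''\notin U$, so $Y''\in U$. Thus $U$ is an ultrafilter. The partition property makes it $\delta$-complete, which proves (1).

**The case $\delta=\mu^+$.** By [VPH], there is a binary relation $R$ on $\mu$ whose only endomorphism is the identity. Replace the constants by a unary predicate $O$ and binary predicates $\prec$ and $Q$. Add the axiom that $(O,\prec,Q)\cong(\mu,<,R)$, and read $c_\xi$ as the $\xi$-th element of $(O,\prec)$.

All this is expressible by one $L_{\mu^+\omega}$-sentence. Indeed, in a linear order $(O,\prec)$ the $\xi$-th element is defined recursively by
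$$\theta_\xi(v):\quad O(v)\wedge\forall w\in O\,\Bigl(w\prec v\leftrightarrow\bigvee_{\eta<\xi}\theta_\eta(w)\Bigr).$$
Let $\mathcal S'$ be the resulting class, in a finite relational signature. By the choice of $R$, homomorphisms between its members preserve every $c_\xi$.

By Lemma 4, $\widehat{\mathcal S'}^+$ is axiomatized by one $L_{\mu^+\omega}$-sentence about graphs. Take this sentence as $T_\delta$, and put $\mathcal R_{0,\mu}=\widehat{\mathcal S'}^\downarrow$. Such sentences are coded in $V_\delta$, so $\mathcal R_{0,\mu}$ is $\Sigma_1(V_\delta)$, and (4) implies (5).

If either of these two classes is $I$-concrete, Lemma 5(b) gives a cocone in $\mathcal S'$ over the diagram $(D_i)$, now equipped with $(O,\prec,Q)=(\mu,<,R)$. The construction of $U$ then yields (1) as before.

**The last assertion.** The tails of a $\kappa$-directed poset generate a $\kappa$-complete filter. So $\delta$-strong compactness of $\kappa$ gives (1) for every such poset.

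Conversely, let $\mathcal F$ be a proper $\kappa$-complete filter on a set $X$. The poset $(\mathcal F,\supseteq)$ is $\kappa$-directed, so it carries an ultrafilter $U$ as in (1). Choose $x_Y\in Y$ for each $Y\in\mathcal F$. The image of $U$ under $Y\mapsto x_Y$ is a $\delta$-complete ultrafilter on $X$ extending $\mathcal F$. ∎

## 7. Proof of Theorem A

**(1)⇒(2)⇒(3).** For the first implication, apply Theorem B or C with $\alpha$ or $\delta=\mu^+$ above the ranks of the signature and parameters. The second is immediate.

**(3)⇒(1), and (5).** For $n=0$, apply (3) to $\mathbf{Mod}\,T_{\mu^+}$ for every infinite $\mu$, and use Theorem C. For $n\ge1$, (3) implies (5), taking $J$ to be the ordinal $\kappa$. Applying (5) to $\mathcal U_{n,\alpha}$ gives a $C^{(n)}$-extendible cardinal above any given $\alpha$, by Theorem B.

**(2)⇒(4).** A reflective subcategory of $\mathbf{Gra}$ is cocomplete. By (2), it is closed, up to isomorphism, under $\kappa$-directed colimits for some regular $\kappa$. A reflective subcategory of $\mathbf{Gra}$ with this closure property is locally presentable [AR, 1.39].

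**(4)⇒(1).** A right adjoint between locally presentable categories preserves $\kappa$-directed colimits for some regular $\kappa$ [AR, 1.66]. Apply this to the inclusions of the classes $\mathcal R_{n,\alpha}$ or $\mathcal R_{0,\mu}$, and use Theorem B or C.

**(2)⇒(6).** Such a class is reflective in the category $\mathbf{Ab}$ of abelian groups, and hence cocomplete. If its inclusion preserves $\kappa$-directed colimits, the class is closed under them.

**(6)⇒(1), for $n\ge1$.** Przeździecki [Pr, §3] constructs a functor $G:\mathbf{Gra}\to\mathbf{Ab}$ such that $\operatorname{Hom}(GX,GY)$ is the free abelian group on $\operatorname{Hom}(X,Y)$. It is defined as the left Kan extension of a functor $G_0$ on a small skeleton of the countable graphs:
$$GX=\operatorname*{colim}_{C\to X}G_0C.$$
Countable graphs are $\aleph_1$-presentable, so $G$ preserves $\aleph_1$-directed colimits. Construct the displayed colimit as the usual quotient of a direct sum. It is then computed correctly in every $V_\lambda$ with $\lambda\in C^{(1)}$ that contains $X$ and $G_0$. So $G$ is $\Sigma_2$-definable from $G_0$.

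Fix $\alpha$, and let $\mathcal T=\mathcal T_{n,\alpha}$. Let $\mathcal F$ be the class of abelian groups $H$ such that each nonzero element of $H$ has nonzero image under some homomorphism $H\to GY$ with $Y\in\widehat{\mathcal T}$. This class is closed under isomorphisms, subgroups and products. It is $\Sigma_{n+1}$ by Lemma 6 and Collection. By (6), it is closed under $\kappa$-directed colimits for some uncountable regular $\kappa$.

Let $D:\kappa\to\mathcal T$ be a chain, and let $X$ be the colimit of $ED$ in $\mathbf{Gra}$. Then $GX\cong\operatorname{colim}GED$ belongs to $\mathcal F$. Also $GX\ne0$, because $\operatorname{Hom}(GX,GX)\ne0$. Hence $\operatorname{Hom}(GX,GY)\ne0$ for some $Y\in\widehat{\mathcal T}$, so there is a homomorphism $X\to Y$. It follows that $D$ has a cocone with vertex in $\mathcal T$. Proposition 7, with $J=\kappa$, gives a $C^{(n)}$-extendible cardinal above $\alpha$. ∎

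## 8. Optimality

Neither the cardinal nor the complexity in the preservation theorem can be improved.

**Corollary 8.** *Let $n\ge1$.*

- *(a) An infinite cardinal $\kappa$ is $C^{(n)}$-extendible or a limit of such cardinals if and only if every $\Sigma_{n+1}(V_\kappa)$ class is $I$-concrete for every $\kappa$-directed poset $I$.*
- *(b) If $\mathrm{ZFC}+\mathrm{LC}_n$ is consistent, it remains consistent with the following statement: some parameter-free $\Pi_{n+1}$ class of graphs is $J$-concrete for no nonempty, non-absolute $J$.*

*Proof.* (a) The forward direction is Theorem B. For the converse, let $\alpha<\kappa$ and apply Theorem B to $\mathcal U_{n,\alpha}$ and the chain $\kappa^+$. This gives a $C^{(n)}$-extendible cardinal $\kappa'$ with $\alpha<\kappa'\le\kappa^+$. Since $\kappa'$ is inaccessible, $\kappa'\le\kappa$.

(b) By Theorem B, the class $\mathcal U_{n+1,0}$ has the stated property whenever there is no $C^{(n+1)}$-extendible cardinal. If there is one, let $\kappa$ be the least. By [Ba, §3], $C^{(m)}$-extendibility is a $\Pi_{m+2}$ property, and every $C^{(m)}$-extendible cardinal belongs to $C^{(m+2)}$. Thus $\kappa\in C^{(n+3)}$, and $V_\kappa$ is a model of $\mathrm{ZFC}+\mathrm{LC}_n$ with no $C^{(n+1)}$-extendible cardinal. ∎
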